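\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\ric}{Ric}
\DeclareMathOperator{\hess}{Hess}
\DeclareMathOperator{\tcd}{TCD}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\numberwithin{equation}{section}

\begin{document}

\title[Completeness conditions for timelike splitting]{Completeness conditions for the Bakry-\'Emery timelike splitting theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The timelike splitting theorem of Woolgar and Wylie for synthetic dimension $N\le1$ assumes that all timelike geodesics are both complete and $f$-complete. We study what happens when either assumption is deleted. Geodesic completeness is not needed: the timelike line may have finite length, and the region that communicates with it is still a warped product. This region is the whole spacetime, apart from one exceptional behaviour at $N=1$ which occurs in anti-de Sitter space. If instead the spacetime is globally hyperbolic or timelike complete, and only the line is assumed $f$-complete, we give a necessary and sufficient condition for splitting in terms of $f$ along the line. The condition is automatic if $N<1$ or the dimension is at most $3$. At $N=1$ it can fail in every dimension at least $6$, and in high dimensions it can fail in a spacetime that is both globally hyperbolic and timelike complete.
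\end{abstract}

\maketitle

\section{Introduction}

\noindent Splitting theorems describe the borderline cases of the singularity theorems of general relativity. A spacetime with nonnegative timelike Ricci curvature and a complete timelike line is a product, provided that it is globally hyperbolic or timelike geodesically complete \cite{Eschenburg, Galloway, Newman}. In scalar-tensor theories of gravity the natural curvature is instead the $N$-Bakry-\'Emery-Ricci tensor
\begin{equation}\label{eq:BE}
\ric_f^N:=\ric+\hess f-\frac{df\otimes df}{N-n}\ ,
\end{equation}
where $n=\dim M$, $f$ is a function on $M$, and $N$ is the synthetic dimension. The function $f$ determines a second parameter along timelike geodesics, the affine parameter of the weighted connection of \cite{WY}. There are thus two notions of completeness, and one may ask which of them a splitting theorem needs.

Case \cite{Case} proved a timelike splitting theorem for $N>n$, and for $N=\infty$ with $f$ bounded above. Woolgar and Wylie \cite[Theorem 1.5]{WW} treated $N\in[-\infty,1]$, assuming both kinds of completeness for every timelike geodesic. At $N=1$ their splitting is a warped product, as in the Riemannian theorem of \cite{Wylie}. Finsler versions were given in \cite{LMO, COO}. In particular, for $N<0$ and $N=\infty$, Caponio, Ohanyan and Ohta \cite{COO} allow global hyperbolicity in place of timelike completeness, but they keep a complete line and a weighted completeness condition on the timelike geodesics of the spacetime. For $N\in[n,\infty)$ there is also a theorem for $C^1$ metrics and weights \cite{BGMOS2}.

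\begin{definition}
We say that $(M,g,f)$ obeys $\tcd(0,N)$ if $\ric_f^N(X,X)\ge0$ for all timelike $X$. The \emph{$f$-length} of a timelike geodesic is $\int e^{-2f/(n-1)}dt$, where $t$ is proper time. An inextendible timelike geodesic is \emph{$f$-complete} if this integral diverges at both ends. The spacetime is \emph{timelike $f$-complete} if every inextendible timelike geodesic, complete or not, is $f$-complete.
\end{definition}

In a timelike complete spacetime this agrees with \cite[Definition 1.3]{WW}.

\begin{definition}
A \emph{timelike line} is an inextendible timelike geodesic $\gamma:(t_-,t_+)\to M$ that maximizes length between any two of its points. The ends $t_\pm$ may be finite. We write $F:=f\circ\gamma$ and $I(\gamma):=I^+(\gamma)\cap I^-(\gamma)$. An open set \emph{splits along $\gamma$} if it can be identified with $(t_-,t_+)\times\Sigma$, with $\Sigma$ connected, so that $\gamma(t)=(t,y_0)$ and
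\begin{equation}\label{eq:split}
g=-dt^2+e^{2F(t)/(n-1)}h\ ,\qquad f=F(t)+G(y)\ ,
\end{equation}
for a Riemannian metric $h$ and a function $G$ on $\Sigma$.
\end{definition}

Our first theorem deletes geodesic completeness from \cite[Theorem 1.5]{WW}. No causality condition is put in its place.

\begin{theorem}\label{thmA}
Let $(M,g,f)$ be timelike $f$-complete, obey $\tcd(0,N)$ for some $N\in[-\infty,1]$, and contain a timelike line $\gamma$. Then $I(\gamma)$ splits along $\gamma$. Moreover:
\begin{itemize}
\item[(i)] If $N<1$, then $\gamma$ is complete, $F$ is constant, and $I(\gamma)=M$.
\item[(ii)] If $N=1$, then $I(\gamma)=M$ unless one of the ends $t_\pm$ is finite and $e^{F(t)/(n-1)}/|t-t_\pm|$ has a finite positive limit there.
\end{itemize}
\end{theorem}

The theorem applies to singular spacetimes. An example is $-dt^2+\cos^2t\,h$ with $|t|<\pi/2$, $f=(n-1)\log\cos t$, and $h$ a complete metric with $\ric_h\ge h$, where every timelike geodesic is incomplete. The exception in (ii) does occur; see Section \ref{sec:AdS}. Maximizing geodesics of finite length were used earlier for a warped product splitting under a positive lower Ricci bound \cite{AGH}.

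Next we delete the $f$-completeness of the spacetime and keep only that of the line. The relevant condition turns out to be
\begin{equation}\label{H}
\int\min\left\{e^{-2F(t)/(n-1)},\,e^{-F(t)/(n-2)}\right\}dt\quad\text{diverges at both $t_-$ and $t_+$}\ ,
\end{equation}
where the second entry is omitted if $n=2$.

\begin{theorem}\label{thmB}
Let $(M,g,f)$ be globally hyperbolic or timelike geodesically complete, obey $\tcd(0,N)$ for some $N\in[-\infty,1]$, and contain an $f$-complete timelike line $\gamma$. Then $I(\gamma)$ splits along $\gamma$ if and only if \eqref{H} holds. In that case $(\Sigma,h)$ is complete and statements (i) and (ii) of Theorem \ref{thmA} hold. Condition \eqref{H} is automatic if $N<1$ or $n\le3$.
\end{theorem}

Nothing is assumed here about the growth of $f$ away from $\gamma$. Condition \eqref{H} also holds if $F$ is bounded below, or if $\gamma$ is complete and $F$ is bounded above. The cleanest conceivable statement would be that one $f$-complete line always suffices. At the critical synthetic dimension this is false.

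\begin{theorem}\label{thmC}
\begin{itemize}
\item[(i)] For every sufficiently large $n$ there is a globally hyperbolic, timelike geodesically complete spacetime of dimension $n$ that obeys $\tcd(0,1)$ and contains a complete and $f$-complete timelike line, but has no open subset of the form \eqref{eq:split}.
\item[(ii)] For every $n\ge6$ there is a globally hyperbolic spacetime of dimension $n$ with $\ric_f^1\equiv0$ and an $f$-complete timelike line along which no open set splits.
\end{itemize}
\end{theorem}

We do not know whether \eqref{H} is automatic when $N=1$ and $n=4$ or $5$, and we have not determined the least dimension in (i).

The asymptotes to $\gamma$ need not be complete in either sense, so the usual comparison argument for Busemann functions does not apply. To replace it, we show that most geodesics from an open set to a late point of $\gamma$ arrive within a controlled solid angle. Volume comparison then forces most of them to have large $f$-length. A different volume argument replaces completeness of individual geodesics in \cite{MOT}. Our treatment of asymptotes adapts \cite{Eschenburg, GH}. The use of semiconcavity and an elliptic operator on spacetime, and of curves calibrated by both Busemann functions, follows \cite{BGMOS1, BGMOS2}. The self-similar ansatz for Theorem \ref{thmC}(ii) is of the kind studied for scalar fields in four dimensions by Christodoulou \cite{Christodoulou}.

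Section 2 collects consequences of the Raychaudhuri equation and formulas for warped products. Section 3 gives the local splitting, and Section 4 makes it global and proves Theorems \ref{thmA} and \ref{thmB}. The examples are in Section 5.

\subsection{Conventions}
Spacetimes are smooth, connected and time-oriented, with signature $(-,+,\dots,+)$ and dimension $n\ge2$, and $f$ is smooth. For $N=\pm\infty$ the last term of \eqref{eq:BE} is omitted. Timelike geodesics have unit speed. Lorentzian length and distance are $L$ and $d$, and $\Delta_f:=\tr_g\hess-\nabla_{\nabla f}$. Throughout,
\[
m:=n-1\ ,\qquad \phi:=e^{f/m}\ ,\qquad \psi:=\phi\circ\gamma\ .
\]

\section{The Raychaudhuri equation and warped products}

\subsection{Comparison along timelike geodesics}
Since
\begin{equation}\label{eq:N}
\ric_f^1=\ric+m\frac{\hess\phi}{\phi}=\ric_f^N+\frac{1-N}{(n-1)(n-N)}\,df\otimes df\ ,
\end{equation}
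$\tcd(0,N)$ with $N\le1$ implies $\tcd(0,1)$. We assume $\tcd(0,1)$ until the end of Section 4.

Let $A$ be a Lagrange tensor along a timelike geodesic $c$. Where $A$ is invertible, let $\theta$ and $\sigma$ be the trace and tracefree part of $A'A^{-1}$, and put $\theta_f:=\theta-(f\circ c)'$ and $y:=|\det A|^{1/m}/\phi$. A dot denotes the derivative $\phi^2\frac d{dt}$ with respect to $f$-length $s$. The Raychaudhuri equation (cf.\ \cite[Section 2.1]{WW}) becomes
\begin{equation}\label{eq:Ray}
\frac{\dot y}y=\frac{\phi^2\theta_f}m\ ,\qquad \ddot y=-\frac{\phi^4}m\left[\ric_f^1(c',c')+\tr\sigma^2\right]y\ .
\end{equation}

\begin{lemma}\label{lem:comp}
Let $c$ be a timelike geodesic from $p$ to $x$, of $f$-length $S$, with no interior point conjugate to $p$. Let $A=0$ and $A'=\id$ at $p$. Then at $x$ we have $|\det A|\le(\phi(p)\phi(x)S)^m$. If $x$ is not conjugate to $p$, then also $\theta_f\le m/(\phi(x)^2S)$.
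\end{lemma}

\begin{proof}
The function $y$ is concave in $s$, with $y(0)=0$ and $\dot y(0)=\phi(p)$. Hence $y\le\phi(p)s$ and $\dot y/y\le1/s$.
\end{proof}

\begin{lemma}\label{lem:const}
If $\tcd(0,N)$ holds with $N<1$ and $\gamma$ is an $f$-complete timelike line, then $F$ is constant and $\gamma$ is complete.
\end{lemma}

\begin{proof}
Let $A$ vanish at the point of $\gamma$ with parameter $s_1$. Then $y$ is positive and concave on $(s_1,\infty)$, so $0\le\dot y/y\le1/(s-s_1)$. By \eqref{eq:Ray}, for $s_2>s_1$,
\[
\int_{s_2}^\infty\phi^4\ric_f^1(\gamma',\gamma')\,ds\le\frac m{s_2-s_1}\ .
\]
Letting $s_1\to-\infty$ gives $\ric_f^1(\gamma',\gamma')=0$, and \eqref{eq:N} gives $F'=0$. Completeness now follows from $f$-completeness.
\end{proof}

\subsection{Warped products}
Write \eqref{eq:split} as $g=-dt^2+\psi^2h$ and $\phi=\psi(t)\chi(y)$. Define the conformal time $\eta$ by $d\eta=dt/\psi$, and put $u:=1/\psi$, so that $u_{\eta\eta}/u=\psi'^2-\psi\psi''$. The warped product formulas give, for $Y$ tangent to $\Sigma$,
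\begin{equation}\label{eq:warp}
\ric_f^1(\partial_t,\cdot)=0\ ,\qquad \ric_f^1(Y,Y)=Q(Y,Y)-\frac{u_{\eta\eta}}u\,h(Y,Y)\ ,
\end{equation}
where $Q:=\ric_h+m\hess_h\chi/\chi$. Thus $\tcd(0,1)$ says that $Q\ge(u_{\eta\eta}/u)h$ for all $t$. A future-directed timelike geodesic with proper time $\tau$ projects to a reparametrized $h$-geodesic, and there is a constant $J\ge0$ such that
\begin{equation}\label{eq:geod}
\frac{dt}{d\tau}=\sqrt{1+J^2/\psi^2}\ ,\qquad \left|\frac{dy}{d\tau}\right|_h=J/\psi^2\ .
\end{equation}

\begin{lemma}\label{lem:nec}
If $\gamma$ is $f$-complete and $u_{\eta\eta}\le Ku$ for a constant $K$, then $\eta$ takes all real values and \eqref{H} holds. In particular, \eqref{H} holds if $\gamma$ is $f$-complete and some open set splits along it.
\end{lemma}

\begin{proof}
We may take $K>0$. By $f$-completeness, $\int u\,d\eta$ diverges at both ends. The inequality keeps $u$ bounded on bounded $\eta$-intervals, so $\eta$ ranges over $\mathbb R$. Then $|u_\eta/u|\le\sqrt K$, since otherwise $u_\eta/u$ would blow up at a finite value of $\eta$. At each end, either $u<1$ eventually, or $u\ge e^{-\sqrt K}$ on infinitely many disjoint unit intervals. In both cases
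\[
\int\min\{1,u\}\,d\eta=\int\min\{\psi^{-1},\psi^{-2}\}\,dt
\]
diverges. For $m\ge2$ the integrand of \eqref{H} is $\min\{\psi^{-2},\psi^{-m/(m-1)}\}\ge\min\{\psi^{-1},\psi^{-2}\}$. For $m=1$, \eqref{H} is just $f$-completeness.
\end{proof}

\section{The local splitting}

\noindent In this section and the next, $\gamma$ is an $f$-complete timelike line. We assume that $M$ is timelike $f$-complete or that \eqref{H} holds. We also assume the following condition and its time reverse.
\begin{itemize}
\item[(C)] If a future-inextendible timelike geodesic $c:[0,\ell)\to M$ has finite length and lies in $I^-(q)$ for some point $q$, then it has infinite $f$-length.
\end{itemize}
This holds if $M$ is timelike $f$-complete. It holds vacuously if $M$ is timelike complete or globally hyperbolic.

\subsection{Busemann functions and asymptotes}
For $x\in I(\gamma)$ define
\[
b_t(x):=t-d(x,\gamma(t))\ ,\qquad b^+:=\lim_{t\to t_+}b_t\ ,\qquad b^-(x):=\lim_{t\to t_-}\left[t+d(\gamma(t),x)\right]\ ,
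\]
where $b_t(x)$ is defined when $x\le\gamma(t)$. By the reverse triangle inequality these are finite, $b_t$ is nonincreasing in $t$, and $t_-<b^-\le b^+\le b_t\le t$. Moreover, each of $b=b_t,b^\pm$ satisfies
\begin{equation}\label{eq:steep}
b(x')-b(x)\ge d(x,x')\qquad\text{for }x\le x'\ .
\end{equation}
A \emph{parallel} is a future-directed timelike geodesic $\beta$ in $I(\gamma)$, defined on an open interval, with $b^+(\beta(t))=b^-(\beta(t))=t$. Let $Z$ be the union of all parallels. It contains $\gamma$.

We use the limit curve lemma \cite[Lemma 14.2, Proposition 14.3]{BEE}, which needs no causality assumption. Parametrize causal curves by arclength for a complete auxiliary Riemannian metric. A sequence of future causal curves whose initial points converge then has a subsequence converging locally uniformly to a causal curve. The limit is future inextendible or ends at the limit of the final points, and $L$ is upper semicontinuous on compact parameter intervals. Recall also that $d$ is lower semicontinuous, and that maximizing causal curves are unbroken geodesics.

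For $x\in I(\gamma)$ with $x\ll\gamma(t)$, a \emph{$t$-asymptote} from $x$ is a limit $c$ of causal curves $c_j$ from $x$ to $\gamma(t)$ with $L(c_j)\to d(x,\gamma(t))$. By the two semicontinuity properties, $c$ is maximizing. Suppose that $c$ is timelike, parametrize it by proper time, and let $0<r<L(c)$. If $x'\in I(\gamma)$ and $x'\ll c(r)$, then $x'\ll\gamma(t)$ and
\begin{equation}\label{eq:supp}
b_t(x')\le b_t(x)+r-d(x',c(r))\ .
\end{equation}
Indeed, if $c_j(\rho)\to c(r)$, we pass to the limit in $d(x',\gamma(t))\ge d(x',c_j(\rho))+L(c_j)-L(c_j|_{[0,\rho]})$. In particular, an inextendible timelike $t$-asymptote lies in $I^-(\gamma(t))$ and has length at most $d(x,\gamma(t))$. By (C) it has infinite $f$-length.

\begin{lemma}\label{lem:reg}
Let $z=\beta(t_0)$ lie on a parallel, and let $\mathcal K$ be a compact neighbourhood of $\beta'(t_0)$ in the bundle of future unit timelike vectors. There are a coordinate ball $U\ni z$ and $t_1<t_+$ such that, for $t\ge t_1$:
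\begin{itemize}
\item[(a)] every $t$-asymptote from a point of $U$ is timelike, with initial velocity in $\mathcal K$;
\item[(b)] the functions $b_t$ are uniformly Lipschitz and uniformly semiconcave on $U$, and at points of differentiability the initial velocity in (a) is $-\nabla b_t$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose a relatively compact convex normal neighbourhood $\mathcal N\subset I^+(\gamma)\cap I^-(\gamma(t^*))$ of $z$, for some $t^*$. Then $\gamma(t)\notin\mathcal N$ for $t>t^*$. Choose $r>0$ with $\beta([t_0-r,t_0+2r])\subset\mathcal N$, and $\rho>0$ such that the auxiliary ball of radius $2\rho$ about $z$ lies in $\mathcal N$.

If (a) fails, there are $x_j\to z$, $t_j\to t_+$, and $t_j$-asymptotes $\bar c_j$ from $x_j$ whose initial directions stay away from that of $\beta$. Choose causal curves $c_j$ from $x_j$ to $\gamma(t_j)$ that are $1/j$-close to $\bar c_j$ on $[0,\rho]$ and have $L(c_j)\ge d(x_j,\gamma(t_j))-1/j$. Let $c$ be a limit curve. We have
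\[
t_0-r+d(\beta(t_0-r),c_j(\rho))\le b^-(c_j(\rho))\le b_{t_j}(c_j(\rho))\le b_{t_j}(x_j)+L(c_j|_{[0,\rho]})+1/j\ .
\]
Also $\limsup b_{t_j}(x_j)\le t_0$, because $x_j\ll\beta(t_0+\delta)$ eventually for each small $\delta>0$. Hence $d(\beta(t_0-r),c(\rho))\le r+L(c|_{[0,\rho]})$. So $\beta|_{[t_0-r,t_0]}$ followed by $c|_{[0,\rho]}$ is maximizing, and $c$ continues $\beta$. But $\bar c_j|_{[0,\rho]}$ is the geodesic of $\mathcal N$ from $x_j$ to $\bar c_j(\rho)$, and $\bar c_j(\rho)\to c(\rho)$. Its initial direction therefore tends to that of $\beta$, a contradiction.

For (b), shrink $\mathcal K$ and $U$. Each asymptote $c$ from a point $x\in U$ then stays in $\mathcal N$ for proper time $2r$, and $c(r)$ is close to $\beta(t_0+r)$. Let $d_{\mathcal N}\le d$ be the Lorentzian distance within $\mathcal N$. The functions $b_t(x)+r-d_{\mathcal N}(\cdot,c(r))$ are smooth on $U$, with uniform bounds on their first and second derivatives. By \eqref{eq:supp} they lie above $b_t$ on $U$ and touch it at $x$, where their gradient is $-c'(0)$. This gives (b).
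\end{proof}

\begin{lemma}\label{lem:long}
Let $x\in U$ and $t_j\to t_+$, and let $c_j$ be $t_j$-asymptotes from $x$ with $c_j'(0)\to v$. If the geodesic $c$ with $c'(0)=v$ exists on $[0,r_0]$, then $L(c_j)>r_0$ for large $j$.
\end{lemma}

\begin{proof}
Otherwise, along a subsequence, $c_j$ ends at $\gamma(t_j)$ and $L(c_j)\to r\le r_0$. Then $\gamma(t_j)\to c(r)$, and $d(x,\gamma(t))$ increases to $r$ as $t\to t_+$. The inextendible curves $\gamma|_{[t_j,t_+)}$ have a limit curve $\nu$ starting at $c(r)$, and $d(x,\nu(1))\le r$ by lower semicontinuity. So $c|_{[0,r]}$ followed by $\nu|_{[0,1]}$ is a maximizing curve of positive length with a nontrivial piece of length zero. This is impossible.
\end{proof}

We use the following standard facts about a semiconcave function (see \cite[Chapter 6]{EG}). It is twice differentiable almost everywhere, and at such points its gradient has the corresponding first order expansion. Its distributional Hessian is a measure whose absolutely continuous part is the pointwise Hessian and whose singular part is negative semidefinite. Gradients converge almost everywhere along a uniformly semiconcave, uniformly convergent sequence. Thus $b^+$ is semiconcave on $U$, and for $b=b_t$ or $b^+$ we have almost everywhere
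\begin{equation}\label{eq:eik}
g(\nabla b,\nabla b)=-1\ ,\qquad \hess b(\nabla b,\cdot)=0\ .
\end{equation}

Let $b_t$ be differentiable at $x\in U$. If there is a maximizing geodesic from $x$ to $\gamma(t)$, it is unique by Lemma \ref{lem:reg}(b), and we let $S_t(x)$ be its $f$-length. If there is none, the asymptotes from $x$ are inextendible and have infinite $f$-length, and we put $S_t(x)=\infty$. The function $S_t$ is measurable, and the proof of Lemma \ref{lem:reg} bounds it below by a positive constant. We claim that
\begin{equation}\label{eq:lap}
\Delta_fb_t\le\frac m{\phi^2S_t}\qquad\text{almost everywhere on }U\ .
\end{equation}
For $r<L(c)$, the asymptote $c$ has no conjugate pairs on $[0,r]$. So $d_r:=|\exp_{c(r)}^{-1}(\cdot)|$ is smooth near $x$ and supports $d(\cdot,c(r))$ from below. By \eqref{eq:supp}, $\hess b_t\le-\hess d_r$ at $x$. Both forms annihilate $c'(0)$, so their traces satisfy the same inequality. Now apply Lemma \ref{lem:comp} to $c|_{[0,r]}$ reversed, and let $r\to L(c)$.

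\subsection{The $f$-length of asymptotes}

\begin{lemma}\label{lem:key}
There is a sequence $t_j\to t_+$ such that $1/S_{t_j}\to0$ in measure on $U$.
\end{lemma}

\begin{proof}
If $M$ is timelike $f$-complete, any sequence will do. At a given point, the initial velocities of the asymptotes subconverge to that of a geodesic which has compact initial segments of arbitrarily large $f$-length. Lemma \ref{lem:long} then gives $S_{t_j}\to\infty$ almost everywhere.

Suppose now that \eqref{H} holds, and let $\mu(t)$ be its integrand. By monotonicity, $E(x,t):=-\partial_tb_t(x)\ge0$ exists almost everywhere, and
\[
\int_{t_1}^{t_+}\!\!\int_UE(x,t)\,d\vol\,dt\le\int_U(b_{t_1}-b^+)\,d\vol<\infty\ .
\]
Since $\int^{t_+}\mu\,dt=\infty$, there are $t_j\to t_+$ and $\epsilon_j\to0$ such that $E(\cdot,t_j)$ exists almost everywhere and has integral at most $\epsilon_j^2\mu(t_j)$. Hence $E(\cdot,t_j)\le\rho_j:=\epsilon_j\mu(t_j)$ outside a set of volume at most $\epsilon_j$.

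Put $p=\gamma(t_j)$ and fix $R$. Let $B_j$ be the set of $x\in U$ with $E(x,t_j)\le\rho_j$ and $S_{t_j}(x)\le R$. Each $x\in B_j$ has the form $\exp_p(-\lambda v)$, where $v$ is the final velocity of a maximizing geodesic of length $\lambda=t_j-b_{t_j}(x)$. By Lemma \ref{lem:reg}(b), $\lambda$ lies in an interval of length independent of $j$. The first variation formula gives
\[
-g(v,\gamma'(t_j))=1+E(x,t_j)\le1+\rho_j\ .
\]
So $v$ lies in a ball of the unit hyperboloid whose volume $\Omega_j$ is at most $C(\rho_j^{m/2}+\rho_j^{m-1})$, with the second term absent if $m=1$. The definition of $\mu$ gives $\psi(t_j)^m\Omega_j\le C\epsilon_j^{1/2}$. By Lemma \ref{lem:comp}, the Jacobian of $(\lambda,v)\mapsto\exp_p(-\lambda v)$ at these points is at most $C\psi(t_j)^mR^m$. The area formula yields $\vol B_j\le CR^m\epsilon_j^{1/2}$, and therefore $\vol\{S_{t_j}\le R\}\to0$.
\end{proof}

\subsection{Maximum principle}
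For a unit timelike vector $X$ and a symmetric form $B$, write $\tr_XB:=\tr_gB+2B(X,X)$. This is the trace with respect to the positive definite tensor $g^{-1}+2X\otimes X$. Norms of vectors below are taken in the auxiliary metric.

\begin{lemma}\label{lem:super}
$\Delta_fb^+\le0$ almost everywhere on $U$.
\end{lemma}

\begin{proof}
Let $X$ be a smooth unit timelike field. By \eqref{eq:eik} and semiconcavity,
\[
\hess b_t(X,X)=\hess b_t(X+\nabla b_t,X+\nabla b_t)\le C|X+\nabla b_t|^2
\]
almost everywhere, with $C$ independent of $X$ and $t$. So \eqref{eq:lap} gives
\[
\tr_X\hess b_t\le df(\nabla b_t)+\frac m{\phi^2S_t}+2C|X+\nabla b_t|^2\ .
\]
The singular part of the left side is nonpositive, so this holds as an inequality of measures. Along the sequence of Lemma \ref{lem:key}, the right side converges in $L^1$ and the left side converges as a distribution. Taking absolutely continuous parts in the limit,
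\[
\tr_X\hess b^+\le df(\nabla b^+)+2C|X+\nabla b^+|^2\qquad\text{almost everywhere}\ .
\]
Apply this to a countable family of fields $X$ whose values are dense in each unit hyperboloid. At almost every $x$ we may then let $X(x)\to-\nabla b^+(x)$ and use \eqref{eq:eik}.
\end{proof}

\begin{proposition}\label{prop:local}
\begin{itemize}
\item[(a)] The set $Z$ is open, $T:=b^+=b^-$ is smooth on $Z$, and the parallels are the integral curves of $\xi:=-\nabla T$. With $\kappa:=\xi(f)/m$, we have $\nabla_Y\xi=\kappa Y$ and $Y(\kappa)=0$ for all $Y\perp\xi$.
\item[(b)] Every maximal parallel is an inextendible geodesic of $M$.
\item[(c)] If $z_j\in Z$, $T(z_j)$ converges, and $\xi(z_j)$ converges to a unit timelike vector at $q\in M$, then $q\in Z$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) Let $z\in Z$. By time reversal, and after shrinking $U$, the function $b^-$ is semiconvex, satisfies \eqref{eq:eik}, and has $\Delta_fb^-\ge0$ almost everywhere. So $w:=b^+-b^-\ge0$ is semiconcave and vanishes at $z$. With $X=-\nabla b^+$ we have $\hess b^-(X,X)=\hess b^-(\nabla w,\nabla w)\ge-C|\nabla w|^2$. Hence, almost everywhere,
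\[
\tr_X\hess w\le df(\nabla w)+2C|\nabla w|^2\ .
\]
In coordinates this gives $a^{ij}\partial_{ij}w\le C'|\partial w|$, with $a^{ij}$ measurable and uniformly elliptic.

We show that $w\equiv0$. If not, there is a closed ball in $U$, with centre $x_1$ and radius $R$, that contains exactly one zero $x_0$ of $w$, lying on its boundary. For large $k$, the Hopf barrier $H=e^{-k|x-x_1|^2}-e^{-kR^2}$ satisfies $a^{ij}\partial_{ij}H-C'|\partial H|\ge c>0$ on a small ball $B$ about $x_0$. For small $\epsilon>0$, the function $w-\epsilon H$ is positive on $\partial B$ and zero at $x_0$, so it has an interior minimum. For each $\delta>0$, Jensen's lemma \cite[Lemma A.3]{CIL} gives a set of positive measure in $B$ on which $|\partial(w-\epsilon H)|\le\delta$ and $\partial^2(w-\epsilon H)\ge-\delta$. For small $\delta$ this contradicts the inequality for $w$.

Thus $T=b^+=b^-$ is $C^{1,1}$ on $U$, and $\Delta_fT=0$ almost everywhere. By \eqref{eq:eik} this is the uniformly elliptic equation $\tr_\xi\hess T=df(\nabla T)$, whose coefficients are Lipschitz. Elliptic regularity \cite[Theorem 9.19]{GT} and iteration show that $T$ is smooth. The integral curves of the unit field $\xi$ are geodesics, hence parallels, so $U\subset Z$. Conversely, a parallel has $g(\xi,\beta')=-1$, so $\beta'=\xi$.

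The congruence $\xi$ has $\theta_f=0$. By \eqref{eq:Ray}, $\sigma=0$ and $\ric_f^1(\xi,\xi)=0$. The first identity gives $\nabla_Y\xi=\kappa Y$. The second gives $\ric_f^1(\xi,\cdot)=0$, since $\xi$ minimizes this quadratic form over the open timelike cone. As in \cite[Section 3.2]{WW}, the Codazzi equation gives $\ric(\xi,Y)=(1-m)Y(\kappa)$, while $\hess f(\xi,Y)+\xi(f)Y(f)/m=mY(\kappa)$. Adding, $Y(\kappa)=0$.

(b) Let $x\in Z$, and let $c$ be the future-inextendible geodesic with $c'(0)=\xi(x)$. By Lemma \ref{lem:reg}(a), the initial velocities of $t$-asymptotes $c_t$ from $x$ tend to $\xi(x)$ as $t\to t_+$. Let $c$ be defined at $r+\delta$, with $r,\delta>0$. By Lemma \ref{lem:long}, $c(r)\ll c_t(r+\delta)$ for $t$ near $t_+$. Then \eqref{eq:supp} shows that $c(r)\in I(\gamma)$ and $b^+(c(r))\le T(x)+r+\delta$. On the other hand, $b^-(c(r))\ge T(x)+r$ by \eqref{eq:steep}. Let $\delta\to0$. The past direction is dual.

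(c) Let $t_*=\lim T(z_j)$, and let $\beta$ be the geodesic with $\beta'(t_*)=\lim\xi(z_j)$. By (b), the parallels $\beta_j$ through $z_j$ converge to $\beta$ on an interval about $t_*$. For $t$ near $t_*$, small $\delta>0$ and large $j$, we have $\beta_j(t-\delta)\ll\beta(t)\ll\beta_j(t+\delta)$. So $\beta(t)\in I(\gamma)$ and $t-\delta\le b^-(\beta(t))\le b^+(\beta(t))\le t+\delta$. Thus $\beta$ is a parallel near $t_*$.
\end{proof}

\section{The global splitting}

\subsection{The region $I(\gamma)$}

\begin{proposition}\label{prop:global}
Under the assumptions of Section 3, $I(\gamma)$ splits along $\gamma$. If $M$ is globally hyperbolic or timelike complete, then $(\Sigma,h)$ is complete.
\end{proposition}

\begin{proof}
Fix $t_0$ and normalize $\eta(t_0)=0$. Let $\Sigma$ be the component of $\{T=t_0\}\subset Z$ containing $y_0=\gamma(t_0)$. Put $h:=\psi(t_0)^{-2}g|_\Sigma$ and $\chi:=\phi|_\Sigma/\psi(t_0)$. Let $\beta_y$ be the maximal parallel through $y\in\Sigma$. The map $(t,y)\mapsto\beta_y(t)$ is an open embedding of its domain $\mathcal D\subset(t_-,t_+)\times\Sigma$, and $g=-dt^2+h_t$ in these coordinates. By Proposition \ref{prop:local}(a), $\partial_th_t=2\kappa h_t$ and $\partial_t\phi=\kappa\phi$, and $\kappa$ is locally independent of $y$. Consequently
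\begin{equation}\label{eq:form}
h_t=\psi(t)^2h\ ,\qquad\phi=\psi(t)\chi(y)
\end{equation}
at $(t,y)$ whenever $y$ is joined to $y_0$ by a path along which all the parallels exist at time $t$.

In particular, \eqref{eq:form} holds near each point of $\gamma$. By \eqref{eq:warp}, $u_{\eta\eta}/u\le Q(Y,Y)$ for a fixed unit vector $Y\in T_{y_0}\Sigma$. By Lemma \ref{lem:nec}, $\eta$ takes all real values.

\emph{Step 1: $\mathcal D=(t_-,t_+)\times\Sigma$.} Let $y:[0,\ell]\to\Sigma$ be a path of unit $h$-speed starting at $y_0$. Call $a\ge0$ good if $\mathcal D$ contains the compact set
\[
\Delta_a:=\{(t,y(r)):\ \eta(t)\ge0\ ,\ \eta(t)+2r\le a\}\ .
\]
The good values form an interval that contains $0$ and is open in $[0,\infty)$. Suppose that its supremum $a$ is finite. Then $\beta_{y(r)}$ is defined for $0\le\eta(t)<a-2r$, and \eqref{eq:form} holds there. This segment has finite length and finite $f$-length. The curves $\eta+2r=\text{const}$ are timelike, so the segment lies in the past of the point of $\gamma$ with $\eta=a$. By (C) it is extendible, and by Proposition \ref{prop:local}(b) it extends as a parallel. So $a$ is good, a contradiction. The past direction is dual.

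The image $W\subset I(\gamma)$ of $\mathcal D$ therefore splits along $\gamma$. Since $t_0$ was arbitrary, the flow of $\xi$ also carries the component of $\{T=t\}$ through $\gamma(t)$ into $\Sigma$. So $W$ is the union of these components.

\emph{Step 2: If $c:[0,\ell]\to M$ is a future-directed timelike geodesic with $c([0,\ell))\subset W$, and $t_*:=\lim_{\tau\to\ell}T(c(\tau))<t_+$, then $c(\ell)\in W$.} By \eqref{eq:geod}, $g(\xi,c')$ is bounded. So $\xi\circ c$ subconverges to a unit timelike vector at $c(\ell)$, and $c(\ell)\in Z$ by Proposition \ref{prop:local}(c). A small flow box of $\xi$ about $c(\ell)$ meets $W$. Its connected slice $\{T=t_*\}$ then meets $W$, and hence lies in $W$.

\emph{Step 3: $W=I(\gamma)$.} Any two points of a connected open set are joined within it by a chain of future- and past-directed timelike geodesics. If $W\ne I(\gamma)$, then up to time reversal there is a future-directed timelike geodesic $c$ with $c([0,\ell))\subset W$ and $c(\ell)\in I(\gamma)\setminus W$. We have $c(\ell)\ll\gamma(t')$ for some $t'$, so $t_*\le t'<t_+$. This contradicts Step 2.

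\emph{Step 4: Completeness.} Suppose that $y:[0,\ell)\to\Sigma$ is an inextendible geodesic of finite length. For $r_0$ close to $\ell$, \eqref{eq:geod} lifts $y|_{[r_0,\ell)}$ to a timelike geodesic of $W$ that starts at $(t_0,y(r_0))$, has finite length, and stays at times bounded away from $t_+$. As $\eta$ is unbounded, the lift lies in the past of some point of $W$. If $M$ is globally hyperbolic or timelike complete, the lift is therefore extendible in $M$. By Step 2 its endpoint is in $W$, so $y$ is extendible, a contradiction.
\end{proof}

\subsection{Horizons}

\begin{proposition}\label{prop:horizon}
If $I(\gamma)\ne M$, then one of the ends $t_\pm$ is finite and $\psi(t)/|t-t_\pm|$ has a finite positive limit there.
\end{proposition}

\begin{proof}
As in Step 3, up to time reversal there is a future-directed timelike geodesic $c:[0,\ell]\to M$ that first leaves $I(\gamma)$ at $c(\ell)$. By Step 2, $t\to t_+$ along $c$. Parallels are inextendible, so $J\ne0$ in \eqref{eq:geod}.

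The field $V:=\psi\,\partial_t$ satisfies $\nabla V=\psi'\id$ and $\psi'=df(V)/m$. Along $c$ it therefore solves the linear equation $\nabla_{c'}V=df(V)c'/m$, and so it extends smoothly to $[0,\ell]$. Hence $\psi^2=-g(V,V)$ and $\psi'$ are smooth functions of proper time on $[0,\ell]$. Since $dt/d\tau\ge1$, $\psi''$ is bounded along $c$. If $\psi$ had a positive limit, \eqref{eq:geod} would make $t_+$ finite, and $\gamma$ would not be $f$-complete. So $\psi\to0$, and $\psi'\to-\lambda$ for some $\lambda\ge0$. It follows that $u_{\eta\eta}/u=\psi'^2-\psi\psi''\to\lambda^2$.

Let $Y$ be the $h$-unit tangent of the projection of $c$. By \eqref{eq:warp} and \eqref{eq:geod},
\[
\ric_f^1(c',c')=J^2\psi^{-4}\left[Q(Y,Y)-u_{\eta\eta}/u\right]\ .
\]
The left side is bounded, so $Q(Y,Y)\to\lambda^2$. Since $Q\ge(u_{\eta\eta}/u)h$ for every $t$, we get $u_{\eta\eta}\le\lambda^2u$ on all of $\mathbb R$. If $\lambda=0$, then $u$ is positive and concave, hence constant, contrary to $\psi\to0$. So $\lambda>0$. Then $t_+$ is finite and $\psi/(t_+-t)\to\lambda$.
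\end{proof}

\subsection{Proofs of Theorems \ref{thmA} and \ref{thmB}}
The assumptions of Section 3 hold in Theorem \ref{thmA}, and they hold in Theorem \ref{thmB} when \eqref{H} does. Proposition \ref{prop:global} gives the splitting and, in Theorem \ref{thmB}, the completeness of $\Sigma$. Proposition \ref{prop:horizon} gives (ii), and with Lemma \ref{lem:const} it gives (i). The necessity of \eqref{H} is Lemma \ref{lem:nec}. If $N<1$, then \eqref{H} follows from Lemma \ref{lem:const}. If $n\le3$, then \eqref{H} is the same as $f$-completeness of $\gamma$. \qed

\section{Examples at the critical synthetic dimension}

\subsection{Anti-de Sitter space}\label{sec:AdS}
Let $M$ be the part $X_0>0$ of the quadric $-X_0^2-X_1^2+|X'|^2=-1$, $X'\in\mathbb R^m$, and let $\phi=X_0$. Then $\ric=-mg$ and $\hess\phi=\phi g$, so $\ric_f^1=0$. Along each timelike geodesic $\phi$ is a positive multiple of $\cos(\tau-\tau_0)$, so $M$ is timelike $f$-complete. Let $\gamma(t)=(\cos t,\sin t,0)$ for $|t|<\pi/2$. Then $I(\gamma)=\{|X_1|<1\}$ carries the metric $-dt^2+\cos^2t\,g_{\mathbb H^m}$, with $X_1=\sin t$. So $\gamma$ is a line, and $I(\gamma)\ne M$.

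\subsection{Proof of Theorem \ref{thmC}(i)}
If $g=w^{-2}\bar g$ and $\phi=q/w$, the conformal transformation laws and \eqref{eq:N} give
\begin{equation}\label{eq:conf}
\ric_f^1=\overline{\ric}+m\frac{\bar\nabla^2q}q-\frac{\bar\nabla^2w}w+\Lambda\bar g\ ,\qquad\Lambda:=\frac{\bar\Box w}w-m\,\bar g(d\log w,d\log q)\ .
\end{equation}
We take $\bar g=-dz^2+|dx|^2$ on $(0,\infty)\times\mathbb R^m$, so that $g$ is globally hyperbolic. Put $\ell=\log z$ and $\rho=|x|/z$, and fix the following smooth functions.
\begin{itemize}
\item $\Theta:\mathbb R\to\mathbb R$ vanishes on $[0,\infty)$, $|\Theta'|\le2$, and $\Theta''$ and $\Theta'''$ are bounded. Both $\{\ell<0:\Theta\le\ell\}$ and $\{\ell<0:\Theta\ge-\frac32\ell\}$ have infinite measure. To arrange this, let $\Theta'$ alternate between $2$ and $-2$ on sufficiently long intervals.
\item $\lambda(\rho)$ vanishes for $\rho\le1$, has $\lambda'>0$ for $\rho>1$, and equals $\log\rho$ for $\rho\ge3$.
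\item $\chi_0(\rho)$ equals $1$ for $\rho\le2$ and $0$ for $\rho\ge3$.
\end{itemize}
For a constant $c\ge1$, put $\epsilon=c/m$, $q=z^{-\epsilon}$ and $w=e^\omega$, where
\[
\omega=\Theta(\ell+\lambda)-4\lambda+\epsilon\chi_0\left[\tfrac12\left(1+\epsilon+\Theta'(\ell)\right)\rho^2-2\rho^4\right]\ .
\]
We choose $c$ first and then $m$ so large that $\epsilon$ is small. Constants in $O(\cdot)$ are independent of $c$ and $m$.

\emph{Curvature.} Let $\mu=\min\{\rho,1\}$. There is a constant $C_0$, independent of $m$ and of $\epsilon\le1$, such that
\[
|w_{zz}|\le C_0\frac w{z^2}\ ,\qquad\|D_x^2w\|\le C_0\frac w{z^2}\ ,\qquad|D_xw_z|\le C_0\mu\frac w{z^2}\ ,
\]
where $\|\cdot\|$ is the operator norm. For $\rho\le3$ this follows from the bounds on $\Theta$ and radial symmetry. For $\rho\ge3$ it follows from $w=z^4|x|^{-4}e^{\Theta(\log|x|)}$. Fix $c>(C_0+1)^2$. For $X=\partial_z+v$ with $|v|\le1$, \eqref{eq:conf} gives
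\[
z^2\ric_f^1(X,X)=|v|^2\left[c(1+\epsilon)-\frac{z^2w_{zz}}w\right]-z^2\,\frac{2\partial_vw_z+\partial_v^2w}w+(1-|v|^2)\Gamma\ ,
\]
where, regarding $\omega$ as a function of $(\ell,\rho)$,
\[
\Gamma:=c\left(1+\epsilon+\omega_\ell-\rho\omega_\rho\right)-\left(\omega_{\rho\rho}+\omega_\rho^2\right)-(m-1)\frac{\omega_\rho}\rho\ .
\]
We claim that $\Gamma\ge\mu^2$ when $\epsilon$ is small. For $\rho\le1$, substitution gives $\Gamma=8c\rho^2(1+O(\epsilon))$. For $\rho\ge1$ we use $\omega_{\rho\rho}+\omega_\rho^2\le C_0$. If $1\le\rho\le3$, then $\omega_\ell-\rho\omega_\rho\ge-2-O(\epsilon)$ and $\omega_\rho/\rho\le-4\epsilon$. The latter follows from the term $-2\epsilon\rho^4$ on $[1,2]$, and from the positive lower bound for $\lambda'$ on $[2,3]$. Hence $\Gamma\ge c(3-O(\epsilon))-C_0\ge1$ there. If $\rho\ge3$, then $\omega_\ell-\rho\omega_\rho=4$ and $\omega_\rho<0$, so $\Gamma\ge5c-C_0\ge1$. This proves the claim, and so
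\[
z^2\ric_f^1(X,X)\ge(c-2C_0-1)|v|^2-2C_0\mu|v|+\mu^2\ .
\]
The right side is a positive definite form in $(|v|,\mu)$. Thus $\tcd(0,1)$ holds, strictly off the axis $x=0$. By \eqref{eq:warp}, no open set has the form \eqref{eq:split}.

\emph{The line.} By symmetry the axis is a geodesic, with proper time given by $dt=e^{-\Theta(\ell)}dz$. Causal curves between its points stay in $\{\rho<1\}$. On that region put
\[
\mathcal T:=t(z)+\epsilon ze^{-\Theta(\ell)}\left(\tfrac12\rho^2-3\rho^4\right)\ .
\]
Then
\[
e^\Theta\mathcal T_z=1-\tfrac\epsilon2(1+\Theta')\rho^2+3\epsilon(3+\Theta')\rho^4\ ,\qquad e^\Theta|D_x\mathcal T|=\epsilon|\rho-12\rho^3|\ .
\]
The terms in $\rho^2$ cancel exactly in $w^2(\mathcal T_z^2-|D_x\mathcal T|^2)$, leaving
\[
-g(\nabla\mathcal T,\nabla\mathcal T)=1+\epsilon(14+6\Theta')\rho^4+O(\epsilon^2\rho^4)\ge1\ .
\]
The length of a causal curve is therefore at most the increase of $\mathcal T$ along it, so the axis is a line. Its $f$-length is $\int e^{\Theta+(1+2\epsilon)\ell}d\ell$, which diverges at both ends if $\epsilon\le1/4$.

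\emph{Completeness.} We have $w\le Ce^{\Theta(\ell)}$ and $|D_x\omega|\le C/z$. Along a timelike geodesic, the momentum $P=w^{-2}dx/d\tau$ satisfies
\[
\frac{dP}{d\tau}=D_x\omega\ ,\qquad\left|\frac{dz}{d\tau}\right|=w\sqrt{1+w^2|P|^2}\ ,
\]
and $z$ takes all positive values if the geodesic is inextendible. If $z\to\infty$ in finite proper time, then $P$ and $w$ stay bounded, and so does $dz/d\tau$, which is absurd. If $z\to0$ in finite proper time, then $|P|\le C/z$. Where $\Theta(\ell)\le\ell$ we have $w\le Cz$, and hence $|d\ell/d\tau|\le C$. That set of $\ell$ has infinite measure, so the proper time is infinite after all. \qed

\subsection{Proof of Theorem \ref{thmC}(ii)}
Let $m\ge5$ and $k=m-1$. On $\mathbb R\times\mathbb R^m$ we apply \eqref{eq:conf} with
\[
\bar g=-dz^2+dr^2+R(r)^2g_{S^k}\ ,\qquad w=e^{z-\nu(r)}\ ,\qquad q=e^{z/2-2\nu(r)/m}\ ,
\]
where $p:=\nu'$ and $Y:=R'/R$ solve
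\begin{equation}\label{eq:ode}
p'=\frac m4-p^2-kpY\ ,\qquad Y'=-Y^2+pY-\frac1k\left(1-\frac{4p^2}m\right)\ .
\end{equation}

\emph{Existence.} Put $\zeta=r^2$, $p=rP_1(\zeta)$ and $Y=P_2(\zeta)/r$. Then \eqref{eq:ode} becomes
\[
2\zeta\frac{dP_1}{d\zeta}=\frac m4-P_1-kP_1P_2-\zeta P_1^2\ ,\qquad2\zeta\frac{dP_2}{d\zeta}=P_2-P_2^2+\zeta P_1P_2-\frac\zeta k\left(1-\frac{4\zeta P_1^2}m\right)\ .
\]
The right sides vanish at $(\zeta,P_1,P_2)=(0,\frac14,1)$, where their Jacobian in $(P_1,P_2)$ has the negative eigenvalues $-m$ and $-1$. By the classical Briot-Bouquet theorem there is an analytic solution with these initial values. Normalizing $\nu(0)=0$ and $R'(0)=1$, we obtain $g$ and $f$ smooth across the axis.

The function $D:=p'-\frac14+\frac13p^2$ vanishes at $r=0$, and \eqref{eq:ode} gives
\[
D'+\left[mY+\frac{2(m-2)}{3k}p\right]D=-(m-4)p\left(\frac16-\frac{p^2}m\right)-\frac{m-5}{9k}p^3\ .
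\]
As long as $0<p<\sqrt3/2$ the right side is negative, so $D<0$. That is,
\begin{equation}\label{eq:pbound}
p'<\tfrac14-\tfrac13p^2\ .
\end{equation}
Thus $p$ cannot reach $\sqrt3/2$ at finite $r$. Also $kpY>\frac k4-\frac23p^2>0$, so $Y>0$, and then $Y'\le Y(1-Y)$. Hence $Y$ stays bounded away from the axis, and $p$ cannot return to $0$, where $p'$ would equal $m/4$. The solution therefore exists for all $r>0$ and satisfies \eqref{eq:pbound}. The spatial part of $\bar g$ is complete, so $g$ is globally hyperbolic.

\emph{Curvature.} The first equation of \eqref{eq:ode} gives $\Lambda=\frac m4-1$, and the $zz$ and $zr$ components of \eqref{eq:conf} vanish. The $rr$ component is $-k(Y'+Y^2)+kpY+\frac4mp^2-1$, which vanishes by the second equation. On $\bar g$-unit vectors tangent to $S^k$, \eqref{eq:conf} equals $(k-1)R^{-2}-\mathcal C$, where
\[
\mathcal C:=(k-1)Y^2+2pY+\frac{4p^2}{mk}+1-\frac m4-\frac1k\ .
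\]
By \eqref{eq:ode}, $\mathcal C'=-2Y\mathcal C$. So $R^2\mathcal C$ is constant, and its value at the axis is $k-1$. Hence $\ric_f^1=0$.

\emph{The line.} Put $\alpha=\sqrt{1+4p^2}\in[1,2)$, $v=2p/\alpha$ and $\mathcal T=-\exp\left(-z+\int_0^rv\right)$. By \eqref{eq:pbound},
\[
4p'\le\tfrac13(4-\alpha^2)=2\alpha-\alpha^2-\tfrac23(\alpha-1)(2-\alpha)\le2\alpha-\alpha^2\ .
\]
This says that $(\log\alpha)'\le v-p$. Therefore
\[
-g(\nabla\mathcal T,\nabla\mathcal T)=\alpha^{-2}\exp\left(2\int_0^r(v-p)\right)\ge1\ .
\]
On the axis $\mathcal T$ equals the proper time $t=-e^{-z}\in(-\infty,0)$, so the axis is a line. Along it $\psi=|t|^{1/2}$, so it is $f$-complete. But $\psi^{-m/(m-1)}$ is integrable at $t=0$, so \eqref{H} fails. By Lemma \ref{lem:nec}, no open set splits along this line. \qed

\end{document}
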